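\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\age}{\operatorname{age}}

\begin{document}
\title{On the zeta functions of Berglund--H\"ubsch Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Aldi and Peruni\v{c}i\'c on the number of
points of a crepant resolution of a Berglund--H\"ubsch Calabi--Yau
orbifold over a finite field, in all dimensions and for all admissible
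symmetry groups. We deduce it from a closed formula for the number of
points of any smooth Calabi--Yau model of a nondegenerate complete
intersection in a torus.
\end{abstract}

\begin{center}
{\large\bf Introduction}
\end{center}

Let $W$ be a quasi-homogeneous sum of $n$ monomials in $n$ variables,
with an isolated critical point and with weights adding up to $1$. Let
$G$ be a group of diagonal symmetries of $W$ of determinant one. The
quotient by $G$ of the weighted hypersurface $W=0$ is a Calabi--Yau
orbifold, and its mirror is obtained by transposing the matrix $A$ of
exponents of $W$ ([BH]). For primes $p\equiv1 \bmod \det A$, Aldi and
Peruni\v{c}i\'c conjectured that the number of $\F_{p^k}$-points of any
crepant resolution of this orbifold is the supertrace of a Frobenius
operator on a $p$-adic version of Borisov's complex ([AP1], Conjecture
4.1; [AP2], Conjecture 3.1). The supertrace is an explicit sum of
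products of values of the $p$-adic Gamma function.

According to [AP2], the conjecture is known, for the smallest group $G$,
in three cases: elliptic curves, diagonal polynomials with pairwise
coprime weights, and the fourteen diagonal K3 surfaces whose zeta
functions were computed in [G]. We prove it in general.\footnote{In [AP2]
the sum of the weights is only required to be an integer. When this
integer exceeds $1$ the hypersurface is not Calabi--Yau, and the formula
can fail; a counterexample is given in 1.4.} We also determine the zeta
function without the congruence condition on $p$, and for every smooth
proper birational model with trivial canonical bundle.

These results follow from a formula (Theorem \ref{th1}) which applies to
nondegenerate complete intersections in a torus, with any number of
monomials. Points of an affine hypersurface have been counted by Gauss
sums since [D]. For compactifications, formulas of this kind were found
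for the quintic and its mirror in [COR], for suitable completions of
hypergeometric families in [BCM], and for five pencils of quartic
surfaces in [DKS]. Theorem \ref{th1} accounts for the boundary and the
exceptional divisors all at once, by an integral over the gauge group of
the mirror. Its shape is that of the two-sphere partition function
considered in [JKL].

The proof combines two tools. One is {\it integration over a local
field}. As in [Ba], the number of points of a Calabi--Yau variety is a
volume, and it can be computed on any dense open subset. We compute it
inside the torus, so no resolution has to be described and the McKay
correspondence is not needed.

The other is {\it Fourier analysis}, on the multiplicative group of the
finite field and on the lattice of valuations. The first transform
produces Gauss sums. In the Berglund--H\"ubsch case the second produces
the characters of the Milnor rings of the {\it transposed} polynomial.
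Thus the number of points appears as a sum over the state space of the
mirror. The symmetry between the two state spaces, due to Kreuzer [Kr]
and Krawitz [Kra], turns this sum into the conjectured one.

The results are formulated in Section 1. The volume is computed in
Section 2, and the Fourier transforms are carried out in Section 3, which
ends the proof of the general formula. Section 4 compares that formula
with the supertrace.

\section{Definitions and statements of the results}

{\bf 1.1. Gauss sums.} Fix embeddings of $\overline\Q$ into $\C$ and
$\overline\Q_p$, and a nontrivial additive character of $\F_p$. For a
power $q$ of $p$, let $\psi$ be the composition of this character with
the trace of $\F_q$, and let $\tau$ be the Teichm\"uller character of
$\F_q^*$. For $u\in\frac1{q-1}\Z/\Z$ put
$$\chi_u=\tau^{-(q-1)u},\qquad g_q(u)=\sum_{x\in\F_q^*}\chi_u(x)\psi(x).$$
In particular $g_q(0)=-1$. We write $\Gamma_p$ for Morita's Gamma
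function, so that $\Gamma_p(0)=1$ and $\Gamma_p(1)=-1$.

\medskip
{\bf 1.2. Calabi--Yau models.} Let
$\{1,\dots,N\}=S_1\sqcup\dots\sqcup S_c$, and consider Laurent
polynomials
$$f_a=\sum_{j\in S_a}b_jy^{m_j},\qquad b_j\in\F_q^*,\quad m_j\in\Z^D,$$
on the torus $\T=\mathbb{G}_m^D$. For $j\in S_a$ put
$\mu_j=(\epsilon_a,m_j)\in\Z^c\oplus\Z^D$, where $\epsilon_a$ is the
$a$-th basis vector, and put $\mu_0=(\epsilon_1+\dots+\epsilon_c,0)$. For
$\nu\in\Z^D$ let
$$h_a(\nu)=\min_{j\in S_a}\langle m_j,\nu\rangle,\qquad
h(\nu)=\sum_a h_a(\nu).$$
Let $f_a^\nu$ be the sum of the terms of $f_a$ at which the minimum is
attained, and let $U^\nu\subset\T$ be the locus
$f_1^\nu=\dots=f_c^\nu=0$. We impose two conditions.

i) The vectors $\mu_1,\dots,\mu_N$ span $\R^{c+D}$, and
$\mu_0=\sum_j r_j\mu_j$ for some real numbers $r_j>0$, which we
fix.\footnote{For $c=1$ this says that $0$ is an interior point of the
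Newton polytope.}

ii) For every $\nu$, the differentials $df_1^\nu,\dots,df_c^\nu$ are
linearly independent at all geometric points of $U^\nu$.

\noindent
Then $U=U^0$ is smooth of dimension $d=D-c$. A {\it Calabi--Yau model} of
$U$ is a smooth proper $\F_q$-scheme $Z$ with trivial canonical bundle,
such that $Z$ and $U$ have isomorphic dense open subschemes.

Define the compact group
$$\cG=\Big\{v\in(\R/\Z)^N:\ \sum_jv_j\mu_j=0\ \text{ in }(\R/\Z)^{c+D}\Big\}.$$
It has dimension $\rho=N-c-D$. Let $dv$ be its Haar measure of total mass
one.

\medskip
{\bf 1.3. Berglund--H\"ubsch orbifolds.} Let $n\ge3$ and let $A$ be an
$n\times n$ matrix of nonnegative integers with $\det A\neq0$. Write
$\one$ for the row or column with all entries $1$, and set
$$W=\sum_j\prod_ix_i^{A_{ji}},\qquad W^T=\sum_i\prod_jy_j^{A_{ji}},\qquad
w=A^{-1}\one,\qquad r=\one A^{-1}.$$
We assume that the weights $w_i$ are positive, that $W$ has an isolated
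critical point over $\C$, and that
\begin{equation}\label{cy}
w_1+\dots+w_n=1.
\end{equation}
This excludes the monomials $x_i$ and $x_ix_j$ with $i\ne j$. By [KS],
after reordering the rows of $A$, the polynomial $W$ is a sum of {\it
chains} and {\it loops}
$$x_1^{a_1}x_2+\dots+x_{l-1}^{a_{l-1}}x_l+x_l^{a_l}\quad(l\ge1),\qquad
x_1^{a_1}x_2+\dots+x_l^{a_l}x_1\quad(l\ge2)$$
in disjoint sets of variables, with $a_i=A_{ii}\ge2$. Conversely, every
such sum has positive weights and an isolated critical point. The
polynomial $W^T$ has the same chains and loops, read backwards. Hence
$r_j>0$. Also $\sum r_j=\one A^{-1}\one=1$.

The finite groups of columns and of rows
$$G_A=\{\theta\in(\Q/\Z)^n: A\theta=0\},\qquad
G_{A^T}=\{u\in(\Q/\Z)^n: uA=0\}$$
have order $|\det A|$. They are dual to each other under the pairing
$uA\theta\bmod\Z$, computed with any lifts to $\Q^n$. Fix a subgroup
$G\subset G_A$ and let $G^T$ be its annihilator. We assume that $w\in G$
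and $r\in G^T$. Put
$$I(\theta)=\{i:\theta_i=0\},\qquad J(u)=\{j:u_j=0\}.$$
The {\it age} of $\theta$ or $u$ is the sum of the representatives in
$[0,1)$ of its entries. It is an integer on $G$ and on $G^T$.

The element $\theta$ multiplies $x_i$ by the root of unity
$\exp(2\pi\sqrt{-1}\,\theta_i)$. Let $Y_{A,G}$ be the orbifold quotient
of the weighted projective hypersurface $W=0$ by $G/\langle w\rangle$.
Its open part $x_1\cdots x_n\ne0$ is the hypersurface $U_{A,G}$ given by
$W/(x_1\cdots x_n)=0$ in the split torus with character lattice
$$M=\{m\in\Z^n:\ mw=0,\ \ m\theta\in\Z\ \text{ for all }\theta\in G\}.$$
This description defines $U_{A,G}$ over $\Z$.

\medskip
{\bf 1.4. The conjecture.} Let $\theta\in G_A$ and $I=I(\theta)$. The set
$I$ meets each chain in a terminal segment, and it contains every loop
that it meets. So the restriction $W_I$ of $W$ to the variables in $I$ is
again a sum of chains and loops. By [Kr] (see also [Kra]), the space
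$$\Omega(W_I)=\C[x_i: i\in I]/(\partial W_I)\cdot\bigwedge_{i\in I}dx_i$$
has a basis of {\it standard monomials}
$\xi=\bigwedge_{i\in I}x_i^{m_i}\,dx_i/x_i$. Here $1\le m_i\le a_i$, and
on each chain of $W_I$ the longest initial segment of $m$ of the form
$a_1,1,a_3,1,\dots$ is required to have even length. For empty $I$ the
space is $\C$ and $\xi=1$.

Extend $m$ by zero outside $I$ and put $\tilde u(\xi)=mA^{-1}$. Then
$\xi$ is $G$-invariant if and only if the class of $\tilde u(\xi)$ lies
in $G^T$. Suppose that $\det A$ divides $p-1$. For $\theta\in G$ and
$G$-invariant $\xi$ put
\begin{equation}\label{beta}
\beta(\theta,\xi)=p^{\age\theta-1}\,(-p)^{\sum_j\tilde u_j}\,
\prod_j\Gamma_p(\tilde u_j),\qquad \tilde u=\tilde u(\xi).
\end{equation}
These are the eigenvalues of the twisted Frobenius operator of [AP1],
[AP2]. The supertrace of its $k$-th power is
$$ST_k(A,G)=\sum_{\theta\in G}(-1)^{|I(\theta)|}\sum_\xi\beta(\theta,\xi)^k,$$
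where $\xi$ runs over the $G$-invariant standard monomials. The
conjecture asserts that, if $W$ has an isolated critical point modulo
$p$,\footnote{By semicontinuity this implies the same property over
$\C$.} then every crepant resolution of $Y_{A,G}$ over $\F_p$ has exactly
$ST_k(A,G)$ points over $\F_{p^k}$.

\medskip
{\bf Remark.} Condition (\ref{cy}) cannot be weakened to
$\sum w_i\in\Z$. Take $W=x_1^2+\dots+x_4^2$, $G=\langle w\rangle$ and
$p\equiv1\bmod16$. Each of the two elements of $G$ contributes one
eigenvalue $p$, so $ST_1=2p$. But the quadric has $(1+p)^2$ points.

\medskip
{\bf 1.5. Main results.}

\begin{theorem}\label{th1}
In the situation of 1.2, put $Y_j=q^{r_j}\exp(2\pi\sqrt{-1}\,v_j)$ for
$v\in\cG$. Every Calabi--Yau model $Z$ of $U$ satisfies
$$\#Z(\F_q)=\frac1{q^c(q-1)^\rho}
\sum_{\substack{u\in\cG\\ (q-1)u=0}}\ 
\prod_{j:\,u_j\ne0}\frac{g_q(u_j)}{\chi_{u_j}(b_j)}\ 
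\int_{\cG}\ \prod_{j:\,u_j=0}\frac{Y_j-q}{1-Y_j}\,dv .$$
\end{theorem}

Now let $(A,G)$ be as in 1.3. Call a pair
$(u,\theta)\in G_{A^T}\times G_A$ {\it admissible} if
$I(\theta)\cup J(u)=\{1,\dots,n\}$ and if $I(\theta)\cap J(u)$ meets
every chain and every loop in an even number of indices. For such a pair
put
$$\kappa(u,\theta)=\tfrac12|I(\theta)\cap J(u)|,\qquad
\delta(u,\theta)=2^{\,\#\{\text{loops contained in }I(\theta)\cap J(u)\}}.$$
For other pairs put $\delta=\kappa=0$. If $p\nmid|G^T|$ and $u\in G^T$,
let $o(u)$ be the length of the orbit of $u$ under multiplication by $p$,
and let
\begin{equation}\label{alpha}
\alpha(u,\theta)=p^{\,o(u)(\age\theta+\kappa(u,\theta)-1)}
\prod_{j\notin J(u)}\big(-g_{p^{o(u)}}(u_j)\big).
\end{equation}

\begin{theorem}\label{th2}
Let $p\nmid|G^T|$ and let $Z$ be a Calabi--Yau model of $U_{A,G}$ over
$\F_p$. The zeta function of $Z$ is
$$\prod_{\theta\in G}\ \prod_{u}\ 
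\big(1-\alpha(u,\theta)X^{o(u)}\big)^{(-1)^{|I(\theta)|+1}\delta(u,\theta)},$$
where $u$ runs over representatives of the orbits of multiplication by
$p$ on $G^T$.
\end{theorem}

\begin{theorem}\label{th3}
Let $(A,G)$ be as in 1.3. Suppose that $\det A$ divides $p-1$ and that
$W$ has an isolated critical point modulo $p$. Then every crepant
resolution $Z$ of $Y_{A,G}$ over $\F_p$ satisfies
$\#Z(\F_{p^k})=ST_k(A,G)$ for all $k\ge1$.
\end{theorem}

\begin{corollary}\label{cor}
a) Let $Z$ be a smooth proper variety over $\Q$ with trivial canonical
bundle, birational to $U_{A,G}$. Up to finitely many Euler factors, its
Hasse--Weil zeta function is a product of integral powers of shifted
Hecke $L$-functions of cyclotomic fields. In particular it is meromorphic
on $\C$.

b) Suppose that $p-1$ annihilates $G$ and $G^T$. Let $Z$ and $Z^\vee$ be
Calabi--Yau models of $U_{A,G}$ and $U_{A^T,G^T}$ over $\F_p$. There is a
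bijection between their Frobenius eigenvalues which preserves $p$-adic
valuations and changes the cohomological degree by $n$ modulo $2$.
\end{corollary}

Part b) gives, for Berglund--H\"ubsch pairs, the symmetry of slope zeta
functions proposed in [Wa].

\section{Integration over a local field}

{\bf 2.1. The volume of the affine part.} Let $K=\F_q((t))$ and
$\cO=\F_q[[t]]$, with $|t|=q^{-1}$ and with the Haar measure giving $\cO$
volume one. A rational form $\omega$ of top degree on a smooth
$K$-variety defines a measure $|\omega|$ on its $K$-points, for which
subvarieties of smaller dimension are negligible. We use Weil's formula
([W2], Chapter II): if $\mathcal X$ is smooth of relative dimension $d$
over $\cO$ and $\omega$ is a nowhere vanishing relative $d$-form, then
\begin{equation}\label{weil}
\int_{\mathcal X(\cO)}|\omega|=q^{-d}\,\#\mathcal X(\F_q).
\end{equation}

From now on $\omega$ is the nowhere vanishing $d$-form on $U$ determined
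by
$$\omega\wedge df_1\wedge\dots\wedge df_c=
\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_D}{y_D}.$$
The next lemma is a standard computation with Newton polyhedra; compare
[DH], and [BB] for its Hodge-theoretic counterpart.

\begin{lemma}\label{vol}
One has
$$q^d\int_{U(K)}|\omega|=\sum_{\nu\in\Z^D}q^{h(\nu)}\,\#U^\nu(\F_q)<\infty.$$
\end{lemma}

\begin{proof}
Every point of $\T(K)$ is uniquely of the form $y=t^\nu y'$ with
$\nu\in\Z^D$ and $y'\in\T(\cO)$. Fix $\nu$ and write
$f_a(t^\nu y')=t^{h_a(\nu)}F_a(y')$. The Laurent polynomial $F_a$ has
coefficients in $\cO$ and reduces to $f_a^\nu$. By condition ii), the
equations $F_a=0$ define a smooth $\cO$-scheme with special fiber
$U^\nu$. On this scheme $\omega=t^{-h(\nu)}\omega'$, where $\omega'$ is
the nowhere vanishing relative form attached in the same way to
$F_1,\dots,F_c$. By (\ref{weil}), the points with the given $\nu$ have
volume $q^{h(\nu)-d}\#U^\nu(\F_q)$.

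It remains to check convergence. Condition i) gives
$\sum_{j\in S_a}r_j=1$ for each $a$, and $\sum_jr_jm_j=0$. So for
$\nu\in\R^D$
$$h(\nu)\le\sum_jr_j\langle m_j,\nu\rangle=0.$$
In case of equality, $(-h_1(\nu),\dots,-h_c(\nu),\nu)$ is orthogonal to
all the $\mu_j$, and hence $\nu=0$. Since $h$ is continuous and
positively homogeneous, $h(\nu)\le-\varepsilon\|\nu\|$ for some
$\varepsilon>0$. Finally, $\#U^\nu(\F_q)\le(q-1)^D$.
\end{proof}

{\bf 2.2. The volume of a model.}

\begin{proposition}\label{count}
For every Calabi--Yau model $Z$ of $U$,
$$\#Z(\F_q)=\sum_{\nu\in\Z^D}q^{h(\nu)}\,\#U^\nu(\F_q).$$
\end{proposition}

\begin{proof}
View $\omega$ as a rational form on $Z$. The integrals of $|\omega|$ over
$Z(K)$ and over $U(K)$ are equal. By Lemma \ref{vol} they are finite, and
this remains so after any finite extension of $\F_q$.

Suppose that $\omega$ has a pole of order $e\ge1$ along a prime divisor
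$E$. Choose a closed point at which $E$ is smooth and which lies on no
other component of the divisor of $\omega$. Extend $\F_q$ so that this
point becomes rational. In suitable \'etale coordinates at the point,
$\omega$ is a unit times $z_1^{-e}dz_1\wedge\dots\wedge dz_d$. The
$\cO$-points reducing to it form the polydisc $(t\cO)^d$, and the
integral of $|z_1|^{-e}$ over this polydisc diverges. This is a
contradiction.

Thus $\omega$ is regular on $Z$, and it is nonzero on each component. As
$Z$ is proper with trivial canonical bundle, $\omega$ vanishes nowhere.
Moreover $Z(K)=Z(\cO)$. Now apply (\ref{weil}) to $Z\times_{\F_q}\cO$ and
use Lemma \ref{vol}.
\end{proof}

\section{Fourier analysis}

{\bf 3.1. Exponential sums.} For $\eta\in\Z^{c+D}$ put
$\ell_j(\eta)=\langle\mu_j,\eta\rangle$. By condition i), the map
$\eta\mapsto(\ell_j(\eta))_j$ identifies $\Z^{c+D}$ with a subgroup
$\Lambda\subset\Z^N$, and
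$\langle\mu_0,\eta\rangle=\sum_jr_j\ell_j(\eta)$. The group $\cG$ is the
annihilator of $\Lambda$.

\begin{lemma}\label{exp}
One has
\begin{equation}\label{master}
q^{2c}\,\#Z(\F_q)=\sum_{\substack{\ell\in\Lambda\\ \ell_j\ge-1}}
q^{-\sum_jr_j\ell_j}\sum_{z\in(\F_q^*)^{c+D}}\ 
\prod_{j:\,\ell_j=-1}\psi(b_jz^{\mu_j}),
\end{equation}
and the series converges absolutely.
\end{lemma}

\begin{proof}
Convergence follows from $r_j>0$. For $x\in\F_q$ and $h\in\Z$ we have
\begin{equation}\label{geom}
q^{h+1}\sum_{s\in\F_q^*}\psi(sx)+\sum_{e\ge-h}q^{-e}\sum_{s\in\F_q^*}1=
\begin{cases}q^{h+2}&\text{if }x=0,\\ 0&\text{if }x\ne0,\end{cases}
\end{equation}
because the second summand equals $q^{h+1}$.

On the right side of (\ref{master}) write $\ell=\ell(\eta)$ with
$\eta=(e_1,\dots,e_c,\nu)$, and $z=(s_1,\dots,s_c,y)$. The inequalities
$\ell_j\ge-1$ for $j\in S_a$ amount to $e_a\ge-1-h_a(\nu)$. The factors
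with $j\in S_a$ have product $\psi(s_af_a^\nu(y))$ if $e_a=-1-h_a(\nu)$,
and product $1$ for larger $e_a$. The power of $q$ is
$q^{-e_1-\dots-e_c}$. So, for fixed $\nu$ and $y$, the sum over all $e_a$
and $s_a$ is the product over $a$ of the expressions (\ref{geom}) with
$x=f_a^\nu(y)$ and $h=h_a(\nu)$. This product is $q^{h(\nu)+2c}$ if
$y\in U^\nu(\F_q)$, and zero otherwise. The lemma now follows from
Proposition \ref{count}.
\end{proof}

{\bf 3.2. Proof of Theorem \ref{th1}.} For $u\in\frac1{q-1}\Z/\Z$ and
$l\in\Z$ define
$$C(u,l)=\begin{cases}g_q(u)&\text{if }l=-1,\\
q-1&\text{if }l\ge0\text{ and }u=0,\\ 0&\text{otherwise.}\end{cases}$$
By Fourier inversion on $\F_q^*$, the expression
$(q-1)^{-1}\sum_uC(u,l)\chi_u(x)^{-1}$ equals $\psi(x)$ for $l=-1$, it
equals $1$ for $l\ge0$, and it vanishes for $l<-1$. Substitute it into
(\ref{master}) for each $j$, with $l=\ell_j$ and $x=b_jz^{\mu_j}$. The
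sum over $z$ of $\prod_j\chi_{u_j}(z^{\mu_j})^{-1}$ is $(q-1)^{c+D}$ if
$u\in\cG$, and zero otherwise. Hence
\begin{equation}\label{four}
q^{2c}(q-1)^\rho\,\#Z(\F_q)=\sum_{\substack{u\in\cG\\(q-1)u=0}}\ 
\prod_j\chi_{u_j}(b_j)^{-1}\ \sum_{\ell\in\Lambda}\ 
\prod_jC(u_j,\ell_j)\,q^{-r_j\ell_j}.
\end{equation}

The characteristic function of $\Lambda$ in $\Z^N$ is
$\int_\cG\exp(-2\pi\sqrt{-1}\sum_jv_j\ell_j)\,dv$. Since $|Y_j|>1$, we
may exchange summation and integration. The sum over $\ell$ in
(\ref{four}) becomes
$$\int_\cG\ \prod_j\ \sum_{l\in\Z}C(u_j,l)\,Y_j^{-l}\,dv.$$
If $u_j\neq0$, the $j$-th factor is $Y_j\,g_q(u_j)$. If $u_j=0$, it is
$$-Y_j+\frac{q-1}{1-Y_j^{-1}}=Y_j\,\frac{Y_j-q}{1-Y_j}.$$
Finally $\prod_jY_j=q^c$, because $\sum_{j\in S_a}v_j=0$ and
$\sum_{j\in S_a}r_j=1$ for every $a$. This proves the theorem.

\medskip
{\bf Example.} The mirror quintic is given by
$f=y_1+\dots+y_4+(y_1\cdots y_4)^{-1}+b$ with $b(b^5+5^5)\neq0$. Here
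$\cG$ is the circle $\{(v,v,v,v,v,-5v)\}$. For $u=0$ the integral in
Theorem \ref{th1} is the sum of the residues at $Y=0$ and $Y=1$ of
$$\Big(\frac{Y-q}{1-Y}\Big)^5\ \frac{q(1-Y^5)}{Y^5-q}\ \frac{dY}Y,$$
which is $q^5+100q^4-100q^2$. For $u\ne0$ with $5u=0$ the integral is
$-1$. Therefore
$$\#Z(\F_q)=1+101q+101q^2+q^3+\frac1{q-1}
\Big(1+\frac1q\sum_{u\ne0}g_q(u)^5g_q(-5u)\chi_{5u}(b)\Big).$$
One recognizes the Hodge number $h^{1,1}=101$ and the hypergeometric sum
of [COR].

\section{Comparison}

{\bf 4.1. Plan of the proofs of Theorems \ref{th2} and \ref{th3}.} We
return to the notation of 1.3. Both theorems rest on the following two
statements.

\begin{lemma}\label{std}
Let $\theta\in G_A$ and $u\in G_{A^T}$. There are exactly
$\delta(u,\theta)$ standard monomials $\xi$ in $\Omega(W_{I(\theta)})$
with $\tilde u(\xi)\equiv u\bmod\Z^n$. For each of them, all entries of
$\tilde u(\xi)$ lie in $[0,1]$, and exactly $\kappa(u,\theta)$ entries
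are equal to $1$.
\end{lemma}

\begin{proposition}\label{mirror}
Let $q$ be prime to $|G^T|$ and let $Z$ be a Calabi--Yau model of
$U_{A,G}$ over $\F_q$. Then
$$\#Z(\F_q)=\sum_{\substack{u\in G^T\\(q-1)u=0}}\ \sum_{\theta\in G}
\delta(u,\theta)\ q^{\age\theta+\kappa(u,\theta)-1}
\prod_{j\notin J(u)}g_q(u_j).$$
\end{proposition}

The functions $\delta$ and $\kappa$ are unchanged when $A$ is transposed
and $u$, $\theta$ are interchanged. So Lemma \ref{std} is a form of the
mirror symmetry of [Kr] and [Kra].\footnote{In the presence of loops of
even length, several basis vectors can have the same label $(u,\theta)$.
Each of them contributes to the supertrace.} It is proved in 4.2, and
Proposition \ref{mirror} is proved in 4.3. We first derive the remaining
results from them.

\medskip
{\bf Proof of Theorem \ref{th2}.} Let $q=p^k$. We have $(q-1)u=0$ if and
only if $o(u)$ divides $k$. In that case the Hasse--Davenport relation
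gives $-g_q(u_j)=(-g_{p^{o(u)}}(u_j))^{k/o(u)}$. For an admissible pair,
the number of indices outside $J(u)$ is $|I(\theta)|-2\kappa(u,\theta)$.
Proposition \ref{mirror} therefore reads
\begin{equation}\label{trace}
\#Z(\F_{p^k})=\sum_{\theta\in G}\ \sum_{\substack{u\in G^T\\ o(u)\mid k}}
(-1)^{|I(\theta)|}\,\delta(u,\theta)\,\alpha(u,\theta)^{k/o(u)}.
\end{equation}
Since $J(pu)=J(u)$ and $g_q(pu_j)=g_q(u_j)$, the $o(u)$ members of an
orbit give equal terms. Multiply (\ref{trace}) by $X^k/k$, sum over $k$
and exponentiate.

\medskip
{\bf Proof of Theorem \ref{th3}.} We first check that $Z$ is a
Calabi--Yau model of $U_{A,G}$. The affine cone $W=0$ has dimension at
least $2$ and is smooth away from the origin. It is thus normal and
geometrically connected, hence geometrically irreducible. It lies in no
coordinate hyperplane, so $U_{A,G}$ is dense in $Y_{A,G}$. The form
$dx_1\wedge\dots\wedge dx_n/dW$ on the punctured cone vanishes nowhere.
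It is invariant under the weighted scalings by (\ref{cy}), and under $G$
because $r\in G^T$. So it trivializes the canonical bundle of $Y_{A,G}$.
Since the resolution is crepant, the canonical bundle of $Z$ is trivial
too.

The order of $G^T$ divides $p-1$. Hence (\ref{trace}) holds, with
$o(u)=1$ for all $u$. The Gross--Koblitz formula [GK] states that
$$-g_p(x)=\pi^{(p-1)x}\,\Gamma_p(x)\qquad
\text{for }x\in\tfrac1{p-1}\Z,\quad 0<x<1,$$
where $\pi$ is the root of $\pi^{p-1}=-p$ attached to $\psi$. Represent
the entries of $u$ in $[0,1)$. As $\age u$ is an integer, we obtain
\begin{equation}\label{gk}
\alpha(u,\theta)=p^{\age\theta+\kappa(u,\theta)-1}\,(-p)^{\age u}
\prod_{j\notin J(u)}\Gamma_p(u_j).
\end{equation}
Let $\xi$ be one of the $\delta(u,\theta)$ standard monomials of Lemma
\ref{std}. In (\ref{beta}), the nonintegral entries of $\tilde u(\xi)$
contribute $(-p)^{\age u}\prod_{j\notin J(u)}\Gamma_p(u_j)$. An entry $0$
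contributes $1$, and each of the $\kappa(u,\theta)$ entries $1$
contributes $-p\,\Gamma_p(1)=p$. Thus $\beta(\theta,\xi)=\alpha(u,\theta)$,
and the right side of (\ref{trace}) is $ST_k(A,G)$.

\medskip
{\bf Proof of Corollary \ref{cor}.} a) For almost all $p$ the reduction
of $Z$ is a Calabi--Yau model of $U_{A,G}$, so Theorem \ref{th2} applies.
Let $u\in G^T$ have order $n_u$. Since $\sum u_j\in\Z$, Weil's theorem
[W1] says that the products of Gauss sums in (\ref{alpha}) are the values
of a Hecke character $\mathcal J_u$ of the $n_u$-th cyclotomic field. The
primes of this field above $p$ correspond to the orbits of $p$ on the
generators of $\langle u\rangle$. For fixed $\theta$, these generators
therefore contribute the Euler factor at $p$ of
$$L\big(s-\age\theta-\kappa(u,\theta)+1,\ \mathcal J_u\big)^{(-1)^{|I(\theta)|}\delta(u,\theta)}.$$

b) For an admissible pair, $\alpha(u,\theta)$ has complex absolute value
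$p^{i/2}$ with $i=2\age\theta+|I(\theta)|-2$. So no cancellation occurs
in Theorem \ref{th2}. By the Weil conjectures, the $\alpha(u,\theta)$,
taken $\delta(u,\theta)$ times, are the Frobenius eigenvalues of $Z$, and
$\alpha(u,\theta)$ occurs in degree $i\equiv|I(\theta)|\bmod2$. By
(\ref{gk}) its valuation is $\age\theta+\age u+\kappa(u,\theta)-1$, which
is symmetric in $u$ and $\theta$. The same pair gives eigenvalues of
$Z^\vee$ in a degree congruent to $|J(u)|$, and
$|I(\theta)|+|J(u)|=n+2\kappa(u,\theta)$.

\medskip
{\bf 4.2. Proof of Lemma \ref{std}.} Put $I=I(\theta)$. The rows of $A$
indexed by $I$ are supported on $I$. Hence $\tilde u=mA^{-1}$ is
supported on $I$ if and only if $m$ is. In particular, only classes $u$
with $I\cup J(u)=\{1,\dots,n\}$ can occur.

For $i\in I$ let $i^-$ be the index preceding $i$ in its chain or loop of
$W_I$. At the start of a chain put $\tilde u_{i^-}=0$. The equation
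$m=\tilde uA$ says
\begin{equation}\label{rec}
m_i=a_i\tilde u_i+\tilde u_{i^-}\qquad(i\in I).
\end{equation}
Suppose that $1\le m_i\le a_i$ for all $i\in I$. Each map
$x\mapsto(m_i-x)/a_i$ is a contraction which preserves $[0,1]$. It
follows that all $\tilde u_i$ lie in $[0,1]$: by induction along a chain,
and by uniqueness of the fixed point around a loop. Then (\ref{rec})
gives
$$\tilde u_i=1\iff m_i=a_i,\ \tilde u_{i^-}=0;\qquad\quad
\tilde u_i=0\iff m_i=1,\ \tilde u_{i^-}=1.$$
So the integral entries of $\tilde u$ on a chain form an initial segment
$1,0,1,0,\dots$. This is exactly the longest initial segment on which $m$
reads $a_1,1,a_3,1,\dots$, so its length is even for a standard monomial.
On a loop, either no entry is integral, or the entries are alternately
$0$ and $1$, which forces the loop to have even length. Thus a standard
monomial gives an admissible pair $(u,\theta)$, and half of the entries
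of $\tilde u$ on $I\cap J(u)$ are equal to $1$.

Conversely, let $(u,\theta)$ be admissible. Since $uA=0$, the set $J(u)$
meets each chain of $W_I$ in an initial segment, and it contains every
loop that it meets. By the above, a lift $\tilde u$ coming from a
standard monomial is determined by $u$, apart from the choice between the
two alternating patterns on each loop contained in $I\cap J(u)$. This
leaves $\delta(u,\theta)$ candidates. For each of them the numbers $m_i$
in (\ref{rec}) are integers. They equal $a_i$ or $1$ when $\tilde u_i$ is
an integer, and they lie strictly between $0$ and $a_i+1$ otherwise. So
$1\le m_i\le a_i$, and the parity condition holds by admissibility. Hence
every candidate comes from a standard monomial.

\medskip
{\bf 4.3. Proof of Proposition \ref{mirror}.} We apply Theorem \ref{th1}
to $f=W/(x_1\cdots x_n)$, with $c=1$, $N=n$, $\Z^D=M$ and $b_j=1$. By
(\ref{cy}) and the assumptions $w\in G$, $r\in G^T$, the map
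$(e,m)\mapsto e\one+m$ identifies $\Z\oplus M$ with
$$\widetilde M=\{m\in\Z^n:\ m\theta\in\Z\ \text{ for all }\theta\in G\}.$$
It takes $\mu_j$ to the $j$-th row of $A$, and $\mu_0$ to $\one=rA$. So
condition i) of 1.2 holds, and
$$\cG=\{v\in\R^n: vA\in\widetilde M\}/\Z^n=G^T.$$
In particular the $\mu_j$ span a sublattice of index $|G^T|$, so they are
linearly independent modulo $p$. At a point $y$ of the torus where
$f^\nu$ and $df^\nu$ both vanish we would have $\sum y^{m_j}\mu_j=0$, the
sum being over the terms of $f^\nu$. This is impossible, so condition ii)
holds. Theorem \ref{th1} gives
\begin{equation}\label{vafa}
\#Z(\F_q)=\frac1q\sum_{\substack{u\in G^T\\(q-1)u=0}}P_u
\prod_{j\notin J(u)}g_q(u_j),\qquad
P_u=\frac1{|G^T|}\sum_{v\in G^T}\ \prod_{j\in J(u)}\frac{Y_j-q}{1-Y_j}.
\end{equation}

The expression $P_u$ is Vafa's Poincar\'e polynomial [V] for the sector
$u$ of the mirror, and we evaluate it as follows. Put $J=J(u)$. The
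substitution $y_j\mapsto Y_jy_j$ multiplies every monomial of $W^T$ by
$q$, because $rA=\one$ and $vA\in\Z^n$. It therefore multiplies
$\partial W^T_J/\partial y_j$ by $q/Y_j$. These derivatives form a
regular sequence over $\C$. By the Koszul resolution, the trace of the
substitution on $\Omega(W^T_J)$ is
$$\prod_{j\in J}Y_j\,\frac{1-q/Y_j}{1-Y_j}=\prod_{j\in J}\frac{Y_j-q}{1-Y_j}.$$

The same trace can be computed in the basis of standard monomials of
$W^T_J$. Such a monomial has exponent vector $A\tilde\theta$, where the
class $\theta$ of $\tilde\theta$ lies in $G_A$. Its eigenvalue is
$$\exp(2\pi\sqrt{-1}\,vA\tilde\theta)\ q^{\sum_i\tilde\theta_i}.$$
Averaging over $v\in G^T$ retains exactly the monomials with
$\theta\in G$. By Lemma \ref{std}, applied to $A^T$, a given $\theta$
comes from $\delta(u,\theta)$ monomials, and for each of them
$\sum_i\tilde\theta_i=\age\theta+\kappa(u,\theta)$. Hence
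$$P_u=\sum_{\theta\in G}\delta(u,\theta)\,q^{\age\theta+\kappa(u,\theta)}.$$
Substituting this into (\ref{vafa}) proves the proposition.

\begin{center}
{\bf REFERENCES}
\end{center}

[AP1] M. Aldi, A. Peruni\v{c}i\'c, {\it Invertible Calabi--Yau orbifolds
over finite fields}, preprint.

[AP2] M. Aldi, A. Peruni\v{c}i\'c, {\it Invertible Calabi--Yau orbifolds
over finite fields II}, arXiv:2602.23173.

[Ba] V. Batyrev, {\it Birational Calabi--Yau $n$-folds have equal Betti
numbers}, New trends in algebraic geometry, London Math. Soc. Lecture
Note Ser. 264 (1999).

[BB] V. Batyrev, L. Borisov, {\it Mirror duality and string-theoretic
Hodge numbers}, Invent. Math. 126 (1996).

[BCM] F. Beukers, H. Cohen, A. Mellit, {\it Finite hypergeometric
functions}, Pure Appl. Math. Q. 11 (2015).

[BH] P. Berglund, T. H\"ubsch, {\it A generalized construction of mirror
manifolds}, Nuclear Phys. B 393 (1993).

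[COR] P. Candelas, X. de la Ossa, F. Rodriguez-Villegas, {\it
Calabi--Yau manifolds over finite fields, I, II}, arXiv:hep-th/0012233,
arXiv:hep-th/0402133.

[D] J. Delsarte, {\it Nombre de solutions des \'equations polynomiales
sur un corps fini}, S\'eminaire Bourbaki, expos\'e 39 (1951).

[DH] J. Denef, K. Hoornaert, {\it Newton polyhedra and Igusa's local zeta
function}, J. Number Theory 89 (2001).

[DKS] C. Doran, T. Kelly, A. Salerno, S. Sperber, J. Voight, U. Whitcher,
{\it Hypergeometric decomposition of symmetric K3 quartic pencils}, Res.
Math. Sci. 7 (2020).

[G] Y. Goto, {\it Arithmetic of weighted diagonal surfaces over finite
fields}, J. Number Theory 59 (1996).

[GK] B. Gross, N. Koblitz, {\it Gauss sums and the $p$-adic
$\Gamma$-function}, Ann. of Math. 109 (1979).

[JKL] H. Jockers, V. Kumar, J. Lapan, D. Morrison, M. Romo, {\it
Two-sphere partition functions and Gromov--Witten invariants}, Comm.
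Math. Phys. 325 (2014).

[Kr] M. Kreuzer, {\it The mirror map for invertible LG models}, Phys.
Lett. B 328 (1994).

[Kra] M. Krawitz, {\it FJRW rings and Landau--Ginzburg mirror symmetry},
arXiv:0906.0796.

[KS] M. Kreuzer, H. Skarke, {\it On the classification of
quasihomogeneous functions}, Comm. Math. Phys. 150 (1992).

[V] C. Vafa, {\it String vacua and orbifoldized LG models}, Modern Phys.
Lett. A 4 (1989).

[Wa] D. Wan, {\it Mirror symmetry for zeta functions}, Mirror symmetry V,
AMS/IP Stud. Adv. Math. 38 (2006).

[W1] A. Weil, {\it Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer.
Math. Soc. 73 (1952).

[W2] A. Weil, {\it Adeles and algebraic groups}, Progress in Mathematics
23, Birkh\"auser (1982).

\end{document}
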